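\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\HC}{\mathcal{H}}
\newcommand{\Bits}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\avgstretch}{\mathsf{avgStretch}}
\newcommand{\Arec}{A_{\mathsf{rec\text{-}maj}}}
\newcommand{\Atr}{A_{\mathsf{tribes}}}
\newcommand{\Astr}{A^*_{\mathsf{tribes}}}

\title{Small Average Stretch on the Hypercube \\ by Swapping Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{average stretch} of a mapping on the hypercube is the expected Hamming
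distance between the images of the two ends of a random edge. Boczkowski and
Shinkar proved that every set $A \subseteq \Bits^n$ of size $2^{n-1}$ is the image
of $\Bits^{n-1}$ under a bijection of average stretch $O(\sqrt n)$. More strongly,
they matched any two such sets at average distance at most $\sqrt{2n}$, using a
transportation--entropy inequality and the Birkhoff--von Neumann theorem.

We construct the bijection directly, from the fact that a union of two matchings
is bipartite. This note gives short, self-contained proofs of the following.
\begin{itemize}
  \item Any two sets of density $1/2$ can be matched at average distance at most
  $\E|\eps_1+\dots+\eps_n| \le \sqrt n$, where the $\eps_i$ are independent uniform
  signs. The first bound is optimal for every $n$.
  \item For the recursive majority of 3's there is a bijection of average stretch
  less than $4$. The earlier bound was $20$.
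  \item For the tribes function the construction for general sets has average
  stretch $O(\log n)$.
\end{itemize}
\end{abstract}

{\small \tableofcontents}

\section{Introduction}\label{sec:intro}

Let $\HC_n=\Bits^n$, with the Hamming distance $\dist$. The \emph{density} of
$A\subseteq\HC_n$ is $|A|/2^n$. We assume that $n\ge2$ and identify $\HC_{n-1}$ with
$\{x\in\HC_n : x_n=0\}$. The \textbf{\emph{average stretch}} of
$\phi\colon\HC_{n-1}\to\HC_n$ is
\[
  \avgstretch(\phi)=\E_{x,i}\bigl[\dist(\phi(x),\phi(x+e_i))\bigr],
\]
where $x\in\HC_{n-1}$ and $i\in[n-1]$ are uniform and independent, and $x+e_i$ is
$x$ with its $i$th bit flipped.

Interest in this quantity comes from an approach of Lovett and Viola~\cite{LV12} to
lower bounds for sampling by shallow circuits. Among sets of density $1/2$, constant
average stretch is achievable for the Hamming ball~\cite{BCS16} and for a random
set~\cite{RS18,JS21}. Benjamini, Cohen and Shinkar~\cite{BCS16} asked whether it is
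achievable for all of them. Boczkowski and Shinkar~\cite{BS22} obtained the first
sublinear bound that holds for every set, and our purpose is to give a simpler proof
of their theorem. No result from the literature is used in the proofs below.

\subsection{The upper bound for all sets}

The main theorem of~\cite{BS22}, with an explicit constant, is as follows.

\begin{theorem}\label{thm:stretch}
Every $A\subseteq\HC_n$ of density $1/2$ admits a bijection
$\phi\colon\HC_{n-1}\to A$ with $\avgstretch(\phi)\le 2\sqrt n+1$.
\end{theorem}

It comes from a stronger statement about how far points have to move. Put
\[
  \rho_n=\E|\eps_1+\dots+\eps_n|, \qquad \eps \text{ uniform in } \{\pm1\}^n .
\]
Since $\E[(\eps_1+\dots+\eps_n)^2]=n$, we have $\rho_n\le\sqrt n$.

\begin{theorem}\label{thm:transport}
If $A,B\subseteq\HC_n$ have density $1/2$, then some bijection $\phi\colon A\to B$
satisfies
\[
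  \E_{x\in A}[\dist(x,\phi(x))]\le\rho_n\le\sqrt n .
\]
\end{theorem}

The bound in~\cite{BS22} is $\sqrt{2n}$. Section~\ref{sec:remarks} shows that
$\rho_n$ cannot be lowered for any $n$. As in~\cite{BS22},
Theorem~\ref{thm:stretch} follows by applying Theorem~\ref{thm:transport} to the
sets $\HC_{n-1}$ and $A$ and using the triangle inequality.

\begin{proposition}\label{prop:triangle}
Every $\phi\colon\HC_{n-1}\to\HC_n$ satisfies
$\avgstretch(\phi)\le 2\,\E_x[\dist(x,\phi(x))]+1$.
\end{proposition}
\begin{proof}
For $x'=x+e_i$ we have
$\dist(\phi(x),\phi(x'))\le\dist(\phi(x),x)+1+\dist(x',\phi(x'))$,
and each of $x$ and $x'$ is uniform in $\HC_{n-1}$.
\end{proof}

\paragraph{Earlier proofs.}
The proof of the bound $\sqrt{2n}$ in~\cite{BS22} passes to couplings of the uniform
measures on $A$ and $B$. It finds a good coupling by Marton's transportation
inequality~\cite{Mar86}, which rests on Pinsker's inequality and the chain rule for
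relative entropy. It then returns to bijections by the Birkhoff--von Neumann theorem.
A second argument in~\cite{BS22} combines the Gale--Shapley theorem with a
concentration inequality, and gives $O(\sqrt{n\log n})$. One can also replace
Marton's inequality by Kantorovich duality and the Poincar\'e inequality (see
\cite[Section~2]{Fen25} for this method on the hypercube). That gives a coupling of
cost at most $\sqrt n$, which again has to be turned into a bijection.

Our proof works with bijections throughout, and needs no entropy, duality,
concentration or matching theorem. We write $A$ and $B$ as two tables and swap rows
to make the tables nearly agree, one column after another. A one-line count bounds
the disagreements that remain.

The ideas that we combine are classical. Treating the coordinates in order is the
principle of Marton's coupling and of the Knothe--Rosenblatt transport
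(see~\cite{BEMN25}). Two-coloring a union of two matchings is the basic step in
routing a permutation through a Bene\v{s} network~\cite{Wak68,OT71}. The count uses
the observation, familiar from Cover's work on prediction~\cite{Cov65}, that a string
is determined by the positions at which a deterministic predictor errs on it. We have
not seen this combination used to prove Theorem~\ref{thm:transport}.

\subsection{Two specific sets}

Boczkowski and Shinkar also proved better bounds for two particular sets. These
results have short proofs too, and we include them. They are not needed for
Theorems~\ref{thm:stretch} and~\ref{thm:transport}.

\subsubsection{Recursive majority}

\begin{definition}
Let $n=3^k$ with $k\ge1$. Place the bits of $y\in\HC_n$ on the leaves of the complete
ternary tree of height $k$, and give each internal node the majority value of its
children. Let $\Arec$ be the set of $y$ for which the root has value $1$.
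\end{definition}

Complementing $y$ complements every value, so $\Arec$ has density $1/2$. The next
theorem appears in~\cite{BS22} with the constant $20$.

\begin{theorem}\label{thm:recmaj}
There is a bijection $\phi\colon\HC_{n-1}\to\Arec$ with $\avgstretch(\phi)<4$.
\end{theorem}

\subsubsection{Tribes}

\begin{definition}
Given $w\ge2$, take $s$ maximal with $(1-2^{-w})^s\ge1/2$, and put $n=sw$. Split
$[n]$ into $s$ blocks of size $w$, called tribes. Let $\Atr$ be the set of
$y\in\HC_n$ that are identically $1$ on at least one tribe.
\end{definition}

The density of $\Atr$ is slightly below $1/2$, so, following~\cite{BS22}, we pad it.

\begin{theorem}\label{thm:tribes}
For every $\Astr\supseteq\Atr$ of density $1/2$ there is a bijection
$\phi\colon\HC_{n-1}\to\Astr$ with $\E[\dist(x,\phi(x))]\le 2w+\frac12$.
Consequently, $\avgstretch(\phi)\le 4w+2=O(\log n)$.
\end{theorem}

\subsection{Roadmap}

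Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:transport}.
Sections~\ref{sec:recmaj} and~\ref{sec:tribes} treat the two specific sets, and
Section~\ref{sec:remarks} discusses tightness.

\section{Proof of Theorem~\ref{thm:transport}}\label{sec:main}

For a binary string $u$, let $A_u$ be the set of points of $A$ that begin with $u$.
Define the \emph{imbalance} of $A$ at coordinate $i\in[n]$ by
\[
  D_i(A)=\sum_{u\in\Bits^{i-1}}\bigl|\,|A_{u0}|-|A_{u1}|\,\bigr| .
\]
The theorem follows from two claims.

\begin{claim}\label{claim:swap}
If $A,B\subseteq\HC_n$ have the same size, then some bijection $\phi\colon A\to B$
satisfies
\[
  \sum_{x\in A}\dist(x,\phi(x))\le\sum_{i=1}^n\frac{D_i(A)+D_i(B)}{2}.
\]
\end{claim}

\begin{claim}\label{claim:guess}
Every $A\subseteq\HC_n$ satisfies $\sum_{i=1}^n D_i(A)\le 2^{n-1}\rho_n$.
\end{claim}

Indeed, together they give a bijection of total distance at most $2^{n-1}\rho_n$,
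and $|A|=2^{n-1}$.

\begin{proof}[Proof of Claim~\ref{claim:swap}]
Let $N=|A|$. List the points of $A$ as the rows of an $N\times n$ table, and those of
$B$ as the rows of a second table. We reorder the rows in rounds $i=1,\dots,n$, and
at the end $\phi$ sends each row of the first table to the row with the same number
in the second. It suffices that round $i$ leaves the first $i-1$ columns of each
table unchanged, and makes the two $i$th columns differ in at most
$(D_i(A)+D_i(B))/2$ positions.

In round $i$, for each $u\in\Bits^{i-1}$, pair off rows of the first table that begin
with $u0$ with rows of that table that begin with $u1$, until one kind runs out.
Exactly $D_i(A)$ rows stay unpaired, and the row numbers of the pairs form a matching
$M_A$ on $[N]$. Define $M_B$ from the second table in the same way. Every cycle in
$M_A\cup M_B$ alternates between the two matchings, so this graph is bipartite. Let
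$c\colon[N]\to\Bits$ be a proper coloring of it.

Call row $j$ of either table \emph{good} if its $i$th bit is $c(j)$, and \emph{bad}
otherwise. Replacing $c$ by $1-c$ if necessary, we may assume that at most half of
the $D_i(A)+D_i(B)$ unpaired rows are bad. Two paired rows have different $i$th bits
and different colors, so they are both good or both bad. If they are both bad, swap
them. This makes both good, and it does not change the first $i-1$ columns, on which
the two rows agree. At most $(D_i(A)+D_i(B))/2$ bad rows now remain, and wherever the
two $i$th columns differ, one of the two tables has a bad row.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:guess}]
Read $x\in\HC_n$ from left to right, and after each prefix $u$ guess that the next
bit is $1$ if $|A_{u1}|>|A_{u0}|$, and $0$ otherwise. Let $\eps_i(x)=1$ if the guess
for $x_i$ is right and $\eps_i(x)=-1$ if it is wrong. Grouping the points of $A$ by
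their first $i-1$ bits gives $D_i(A)=\sum_{x\in A}\eps_i(x)$. The map
$x\mapsto(\eps_1(x),\dots,\eps_n(x))$ is injective, since $x_1,\dots,x_{i-1}$ and
$\eps_i(x)$ determine $x_i$. Hence
\[
  \sum_{i=1}^n D_i(A)=\sum_{x\in A}\bigl(\eps_1(x)+\dots+\eps_n(x)\bigr)
  \le\sum_{\eps\in\{\pm1\}^n}\max(\eps_1+\dots+\eps_n,\,0)=2^{n-1}\rho_n ,
\]
where the last step uses the symmetry $\eps\mapsto-\eps$.
\end{proof}

Theorems~\ref{thm:stretch} and~\ref{thm:transport} are now proved.

\section{The bijection for recursive majority}\label{sec:recmaj}

We generate the values in the tree from the root downwards. The tree has $(n-1)/2$
internal nodes, so we may read $x\in\HC_{n-1}$ as a choice of a \emph{label}
$x_v\in\Bits^2$ for each internal node $v$. For $b\in\Bits$, the following table
defines a bijection $\pi_b$ from the labels to the triples with majority $b$:
\[
  \begin{array}{c|cccc}
    \ell        & 00  & 01  & 10  & 11  \\ \hline
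    \pi_0(\ell) & 000 & 100 & 010 & 001 \\
    \pi_1(\ell) & 110 & 101 & 011 & 111
  \end{array}
\]
This pairing of triples, and the growth rate $3/2$ that it produces in
Claim~\ref{claim:flip}, are taken from~\cite{BS22}. What we add is the
parametrization by labels, which removes the case analysis and the final matching
step of that proof.

Give the root the value $1$, and let each internal node $v$ with value $b$ give its
children the values $\pi_b(x_v)$. Let $\phi(x)$ be the string of values at the
leaves. Each internal node has the majority value of its children, so
$\phi(x)\in\Arec$. Conversely, a point of $\Arec$ determines all the values, and
hence arises from exactly one choice of labels. Thus $\phi$ is a bijection.

Let $L_b(v)$ be the string that this rule writes on the leaves of the subtree of $v$
when $v$ is given the value $b$. It depends only on the labels in that subtree.

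\begin{claim}\label{claim:flip}
If $v$ has height $h$, then $\E_x[\dist(L_0(v),L_1(v))]=(3/2)^h$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:recmaj}]
Flip a given bit of the label of a node $v$ of height $h$. Only values strictly below
$v$ can change. Two triples with the same majority agree in some position, so at most
two children of $v$ change value. Which children do so depends only on the labels of
$v$ and its ancestors, and these are independent of the labels below $v$. By
Claim~\ref{claim:flip}, at most $2(3/2)^{h-1}$ leaves change in expectation. The
nodes of height $h$ carry $2\cdot3^{k-h}$ of the $n-1\ge2\cdot3^{k-1}$ input bits.
Therefore
\[
  \avgstretch(\phi)\le\sum_{h=1}^k 3^{1-h}\cdot2\,(3/2)^{h-1}
  =2\sum_{h=1}^k2^{1-h}<4. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:flip}]
For a leaf the distance is $1$. For an internal node $v$ it is the sum of
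$\dist(L_0(v'),L_1(v'))$ over the children $v'$ at which $\pi_0(x_v)$ and
$\pi_1(x_v)$ differ. The expected number of such children is $(2+1+1+2)/4=3/2$, and
$x_v$ is independent of the labels below $v$. The claim follows by induction on $h$.
\end{proof}

\section{The bijection for tribes}\label{sec:tribes}

Here we only have to estimate the imbalances in Claim~\ref{claim:swap}.

\begin{proof}[Proof of Theorem~\ref{thm:tribes}]
Let $p=2^{-w}$ and $R=\Astr\setminus\Atr$. The inequalities
$1-tp\le(1-p)^t\le e^{-tp}$ for positive integers $t$ show that
$2^{w-1}\le s\le 2^w$. By the maximality of $s$, the density of $R$ is
$(1-p)^s-\frac12\le(1-p)^s-(1-p)^{s+1}\le p$. Thus
\begin{equation}\label{eq:params}
  w/2\le np\le w \qquad\text{and}\qquad |R|\le p2^n ,
\end{equation}
and in particular $w=\Theta(\log n)$.

Let $P_i=\{y\in\Atr : y+e_i\notin\Atr\}$. These are the points whose only all-ones
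tribe is the one containing $i$, so
\begin{equation}\label{eq:pivotal}
  p2^{n-1}\le|P_i|=p(1-p)^{s-1}2^n\le p2^n .
\end{equation}
The set $\Atr\setminus P_i$ is closed under flipping the $i$th bit, so its imbalance
at $i$ is $0$. Adding a point to a set raises each imbalance by at most $1$. Hence
$D_i(\Astr)\le|P_i|+|R|\le2p2^n$. Also $D_i(\HC_{n-1})=0$ for $i<n$, and
$D_n(\HC_{n-1})=2^{n-1}$. Claim~\ref{claim:swap} now gives a bijection with
\[
  \E[\dist(x,\phi(x))]\le\frac{2np2^n+2^{n-1}}{2\cdot2^{n-1}}=2np+\frac12\le2w+\frac12,
\]
and Proposition~\ref{prop:triangle} bounds its average stretch.
\end{proof}

\section{Concluding remarks and an open problem}\label{sec:remarks}

Write $|x|$ for the number of ones in $x$. Both lower bounds below come from the
inequality $\dist(x,y)\ge|y|-|x|$.

\paragraph{The constant in Theorem~\ref{thm:transport}.}
Let $A$ consist of $2^{n-1}$ points of smallest weight, and let $B$ be its
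complement. Weights are at most $n/2$ on $A$ and at least $n/2$ on $B$. Every
bijection $\phi\colon A\to B$ therefore has
\[
  \sum_{x\in A}\dist(x,\phi(x))\ge\sum_{y\in B}|y|-\sum_{x\in A}|x|
  =\sum_{x\in\HC_n}\Bigl|\,|x|-\frac n2\,\Bigr|=2^{n-1}\rho_n .
\]
So $\rho_n\sim\sqrt{2n/\pi}$ is the exact worst case.

\paragraph{The transportation distance for tribes.}
It is conjectured in \cite[Section~5]{BS22} that, for some choice of $\Astr$, the
average distance in Theorem~\ref{thm:tribes} can be made $O(1)$. This is not so. Let
$S(y)=2|y|-n$. By \eqref{eq:params}, \eqref{eq:pivotal} and the Cauchy--Schwarz
inequality,
\[
  \sum_{y\in\Atr}S(y)=\sum_{i=1}^n|P_i|\ge w2^{n-2}
  \qquad\text{and}\qquad
  \Bigl|\sum_{y\in R}S(y)\Bigr|\le\sqrt{|R|\cdot n2^n}\le2^n\sqrt w .
\]
The mean weight on $\Astr$ is thus at least $n/2+w/4-\sqrt w$, while on $\HC_{n-1}$
it is below $n/2$. Hence every bijection from $\HC_{n-1}$ to $\Astr$, and indeed
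every coupling of the two uniform measures, has average distance at least
$w/4-\sqrt w=\Omega(\log n)$.

\paragraph{The average stretch.}
These lower bounds concern only the distance moved, so they limit only those
arguments that go through Proposition~\ref{prop:triangle}. They leave the following
question untouched.

\begin{problem}[\cite{BCS16,BS22}]
Can the bound in Theorem~\ref{thm:stretch} be replaced by $o(\sqrt n)$, or even by
a constant?
\end{problem}

\end{document}
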